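\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Cantor}{2^{\mathbb N}}
\newcommand{\Baire}{\mathbb N^{\mathbb N}}
\newcommand{\Seq}{\mathbb N^{<\mathbb N}}
\newcommand{\leT}{\leq_{\mathrm T}}
\newcommand{\eqT}{\equiv_{\mathrm T}}
\newcommand{\join}{\mathbin{\oplus}}
\newcommand{\concat}{\mathbin{{}^{\smallfrown}}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\Ew}{\mathcal E_{\mathrm w}}
\newcommand{\Es}{\mathcal E_{\mathrm s}}
\newcommand{\Sw}{\mathcal S_{\mathrm w}}
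\newcommand{\KO}{\mathcal O}
\newcommand{\CPA}{\mathrm{CPA}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Suc}{\operatorname{Suc}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}

\title[The theory of the Muchnik degrees of $\Pi^0_1$ classes]
{The Theory of the Muchnik Degrees of $\Pi^0_1$ Classes\\
is the $\omega$-Jump of Kleene's $\mathcal O$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03D30; Secondary 03D35, 03D55}
\keywords{$\Pi^0_1$ classes, Muchnik degrees, first-order theories,
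Kleene's $\mathcal O$, finite injury}

\begin{document}

\begin{abstract}
Cole and Simpson conjectured that the first-order theory of $\Ew$, the
lattice of Muchnik degrees of nonempty $\Pi^0_1$ classes, is recursively
isomorphic to $\KO^{(\omega)}$, the $\omega$th Turing jump of Kleene's
$\KO$. Shafer showed that this theory is undecidable. We prove the
conjecture. In particular, $\Ew$ cannot be interpreted in first-order
arithmetic, and it is not elementarily equivalent to the corresponding
lattice of Medvedev degrees.

We also prove that a real computes a copy of the lattice $\Ew$ if and only
if it computes $\KO$. Both results hold for every nontrivial initial
interval of $\Ew$ and, more generally, for every interval whose endpoints
are distinguished by a hyperarithmetical real. They also hold for the
Muchnik degrees of nonempty $\Pi^0_1$ subsets of Baire space.
\end{abstract}
\maketitle

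\section{Introduction and statements}

A set of oracles can be viewed as the problem of computing one of its
members. One such problem is Muchnik reducible to another if each solution
of the second computes a solution of the first. The Muchnik degrees of
nonempty $\Pi^0_1$ subclasses of Cantor space form a countable distributive
lattice $\Ew$. Simpson showed that the computably enumerable (c.e.) Turing
degrees embed naturally in $\Ew$ \cite{SimExt}. The lattice also contains
many specific degrees arising from randomness and from reverse mathematics;
see the survey \cite{SimSurvey}.

The structure theory of $\Ew$ has largely followed that of the c.e.\
degrees. Binns proved a splitting theorem \cite{Binns}. Binns and Simpson
embedded every countable distributive lattice below every nonzero degree
\cite{BS}, and Binns, Shore, and Simpson proved density \cite{BSS}. The
first-order theory of the c.e.\ degrees is equivalent to true arithmetic, by
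a theorem of Harrington and Slaman; see \cite{NSS}. Shafer \cite{Shafer}
proved the same for the lattice $\Es$ of Medvedev degrees of nonempty
$\Pi^0_1$ classes, in which reductions must be uniform. He also showed that
$0'''$ is the least degree of a presentation of $\Es$.

For $\Ew$ a different answer has been expected. Cole and Simpson showed that
Muchnik reducibility between $\Pi^0_1$ classes is $\Pi^1_1$-complete as a
relation on indices. They conjectured that the theory of $\Ew$ is as
complicated as this permits, namely recursively isomorphic to
$\KO^{(\omega)}$; see \cite{CS}, \cite[Chapter 5]{Cole}, and the discussion
in \cite{Shafer}. The index-set result does not itself give a lower bound
for the theory, since first-order formulas have no access to indices. The
best lower bound known to us is Shafer's theorem that the $\Sigma_3$ theory
of the lattice $\Ew$ is undecidable \cite{Shafer}. As far as we know, even
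the reducibility of true arithmetic to the theory of $\Ew$ has remained
open.

Our notation is as follows. A \emph{real} is an element of $\Cantor$. We
write $\preceq$ for the prefix relation, $\concat$ for concatenation, and
$[T]$ for the set of infinite paths of a tree $T$. The $e$th oracle machine
is $\Phi_e$, and $W_e^X$ is the $e$th set c.e.\ in $X$. All pointclasses are
lightface. Kleene's $\KO$ is a complete $\Pi^1_1$ subset of $\N$, and
$\KO^{(\omega)}=\{\langle k,n\rangle:n\in\KO^{(k)}\}$. Background on
hyperarithmetical theory can be found in \cite{Rogers,Sacks}.

For $\cP\subseteq\Baire$ put
\[
  \cP\up=\{X\in\Cantor:(\exists f\in\cP)\ f\leT X\}.
\]
An \emph{upset} is a class of reals closed upward under $\leT$. Since $\cP$
is Muchnik reducible to $\cQ$ exactly when $\cP\up\supseteq\cQ\up$, the
upset $\cP\up$ is a complete invariant for the Muchnik degree of $\cP$. Its
members are said to \emph{solve} that degree. Let $\Sw$ be the lattice of
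Muchnik degrees of nonempty $\Pi^0_1$ subsets of $\Baire$. Then $\Ew$ is the
interval $[\mathbf 0,\mathbf 1]$ of $\Sw$, where $\mathbf 1$ is the degree
of the class $\CPA$ of completions of Peano Arithmetic. A
\emph{presentation} of a countably infinite structure is an isomorphic copy
with domain $\N$.

Our main theorem confirms the conjecture of Cole and Simpson and determines
the complexity of presentations as well.

\begin{theorem}\label{thm:main}
The lattice $L=\Ew$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The first-order theory of $(L,\leq)$ is recursively isomorphic to
      $\KO^{(\omega)}$.
\item A real $D$ computes a presentation of $(L,\vee,\wedge)$ if and only if
      $\KO\leT D$.
\end{enumerate}
\end{theorem}

It follows that $\Ew$ is not interpretable, even with parameters, in
$(\N,+,\times)$, in the c.e.\ degrees, or in $\Es$, and that it is not
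elementarily equivalent to $\Es$. The jump of a presentation of the order
computes the lattice operations, so $(\Ew,\leq)$ has no hyperarithmetical
presentation.

The theorem also has a local form.

\begin{theorem}\label{thm:local}
Let $\mathbf a<\mathbf b$ in $\Sw$, and suppose that some hyperarithmetical
real solves $\mathbf a$ but not $\mathbf b$. Then both conclusions of
Theorem~\ref{thm:main} hold for $L=[\mathbf a,\mathbf b]$. They also hold
for $L=\Sw$.
\end{theorem}

A computable real witnesses the hypothesis whenever
$\mathbf a=\mathbf 0<\mathbf b$.

The difficulty is to recognise, by a first-order condition, parameters which
code a standard model of arithmetic together with $\KO$. This requires
control over arbitrary parameters, and not only over those which we build.
We obtain it from the following statement.

\begin{theorem}[$\Sigma^1_1$ extension theorem]\label{thm:extension}
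Let $\cV$ be a $\Sigma^0_3$ upset and let $\cX\subseteq\Cantor$ be
$\Sigma^1_1$. There is a $\Sigma^0_3$ upset $\cZ$ such that
\[
  \cV\subseteq\cZ\subseteq\cV\cup\cX\up
\]
and every member of $\cX\setminus\cV$ is computable from some member of
$\cZ\setminus\cV$.
\end{theorem}

The proof adapts Cintioli's construction of a special $\Pi^0_1$ class with
the Join Property but without pseudojump inversion \cite{Cintioli}. There a
path makes an infinite sequence of choices among the exits from a fixed
tree, and each exit runs its own copy of a finite-injury strategy. The
requirements are therefore met whichever exits are taken, and the exit
indices remain free to carry information. In \cite{Cintioli} they carry a
Posner--Robinson coding. Here we run the construction relative to every
oracle $X$ at once, and the exit indices spell out a witness to the
$\Sigma^1_1$ statement $X\in\cX$.

Several other ingredients are also borrowed. The strategy at each exit is
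Sacks preservation, as used for $\Pi^0_1$ classes by Jockusch and Soare
\cite{JS}. Replacing a $\Pi^0_1$ subset of Baire space by a computationally
weak homeomorphic copy goes back to Harrington (see \cite{SimImplicit}), and
the density proof of \cite{BSS} uses an oracle construction of a similar
kind. Theorem~\ref{thm:extension} should be viewed as a variant of those
constructions. Our coding of graphs is close to Shafer's coding by
meet-irreducible degrees \cite{Shafer}. For coding schemes with correctness
conditions, and for the use of Boolean algebras of complemented elements,
see \cite{NSS,Nies}.

The new step is to show that, for \emph{every} choice of parameters, the
standard numbers of the coded model form a uniformly $\Sigma^1_1$ sequence
of classes of reals. Theorem~\ref{thm:extension} then represents every
$\Sigma^1_1$ set of standard numbers by a single element of the lattice.
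This lets us define both standardness and $\KO$ without comparing different
coded models.

Sections~\ref{sec:upsets} and~\ref{sec:construction} prove the extension
theorem. Section~\ref{sec:codes} introduces correct codes and shows that
they yield standard models, and Section~\ref{sec:existence} constructs a
correct code. Theorems~\ref{thm:main} and~\ref{thm:local} are deduced in
Section~\ref{sec:theory}.

\section{Upsets, exits, and addresses}\label{sec:upsets}

From now on we identify a Muchnik degree with the upset of its solutions.
The order becomes reverse inclusion, the supremum becomes intersection, and
the infimum becomes union. The two lemmas of this section are known; the
second is a form of Simpson's Embedding Lemma \cite{SimExt}. We include
their short proofs.

\begin{lemma}\label{lem:sigma3}
If $\cK\subseteq\Baire$ is $\Sigma^0_3$, then so is $\cK\up$, uniformly in
an index of $\cK$. Every $\Sigma^0_3$ upset has the form $[T]\up$ for a
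computable tree $T\subseteq\Seq$. Hence $\Sw$ consists of the nonempty
$\Sigma^0_3$ upsets.
\end{lemma}

\begin{proof}
A real $X$ lies in $\cK\up$ if and only if, for some $e$, the function
$\Phi_e^X$ is total and belongs to $\cK$. This is a $\Sigma^0_3$ condition.

Now let $\cU=\{X:\exists i\,\forall j\,\exists k\ R(X,i,j,k)\}$ be an upset,
with $R$ computable. Consider the triples $(i,X,h)$ such that, for each $j$,
the number $h(j)$ is the least $k$ with $R(X,i,j,k)$. They form a $\Pi^0_1$
subset of Baire space. Each triple is Turing equivalent to its entry $X$,
and these entries range exactly over $\cU$.
\end{proof}

Let $\cU_i$ be the upward closure of the $i$th $\Sigma^0_3$ class. Then
$(\cU_i)_{i\in\N}$ is a uniformly $\Sigma^0_3$ list of all $\Sigma^0_3$
upsets. Indices for unions and intersections can be computed, and
\begin{equation}\label{eq:index}
  \{(i,j):\cU_i\subseteq\cU_j\}\ \text{ is }\ \Pi^1_1 .
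\end{equation}

Fix a computable binary tree whose paths are the members of $\CPA$. As in
\cite{Cintioli}, an \emph{exit} is a minimal binary string outside this
tree. The exits are nonempty and pairwise incompatible, and each real
outside $\CPA$ extends one of them. There are infinitely many, since $\CPA$
is not clopen. List them computably and without repetitions as
$(\eta_i)_{i\in\N}$.

An \emph{address} is a sequence $a\in\Seq$, and a \emph{slot} is a pair
$(a,i)$ with $i\in\N$. For an address $a$ of length $n$ put
$\eta_a=\eta_{a(0)}\concat\cdots\concat\eta_{a(n-1)}$.

\begin{lemma}\label{lem:embedding}
A $\Sigma^0_3$ upset belongs to $\Ew$ if and only if it includes $\CPA$.
\end{lemma}

\begin{proof}
Every completion of Peano Arithmetic computes a member of every nonempty
$\Pi^0_1$ subclass of $\Cantor$. This gives one direction.

For the other, let $\CPA\subseteq\cU=[T]\up$ with $T$ computable, and
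consider the $\Pi^0_1$ class
\[
  \cP=\{B\in\Cantor:\forall a\,(\eta_a\prec B\rightarrow a\in T)\}.
\]
For $f\in[T]$, the real $\bigcup_n\eta_{f\res n}$ belongs to $\cP$ and is
Turing equivalent to $f$. Any other member of $\cP$ has the form
$\eta_a\concat R$ with $R\in\CPA$. Therefore $\cP\up=\cU$.
\end{proof}

\section{The relativised construction}\label{sec:construction}

Throughout this section, $\cV=[T]\up$ is a fixed $\Sigma^0_3$ upset, where
$T\subseteq\Seq$ is a computable tree. For each oracle $X$ we assign binary
strings to the addresses by a finite-injury procedure. We first show that
the assignment converges when $X\notin\cV$. We then show that the resulting
paths are described by a $\Pi^0_2$ condition.

\subsection{Requirements, stems, and roots}

Regard $W_e^X$ as a set of binary strings, with finite stage approximations
$W_{e,s}^X$. The requirements on a real $G$ are
\begin{align*}
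 R_{2e}^X&:\quad \Phi_e^{X\join G}\text{ is not a path of }T,\\
 R_{2e+1}^X&:\quad\text{some prefix of $G$ lies in $W_e^X$ or has no
                       extension in $W_e^X$}.
\end{align*}
The even requirements together say that $X\join G\notin\cV$. The odd ones
say that $G$ is $1$-generic relative to $X$; they will be used only in
Section~\ref{sec:existence}.

For a binary string $\rho$, let $\Phi_e^X[\rho]$ be the longest
$\tau\in\Seq$ of length at most $|\rho|$ such that, for each $k<|\tau|$, the
computation $\Phi_e^{X\join\rho}(k)$ returns $\tau(k)$ within $|\rho|$ steps
and queries the second oracle only below $|\rho|$. This string is computable
from $X$ and is monotone in $\rho$.

A proper extension $\rho'$ of $\rho$ is an \emph{$n$-improvement of $\rho$
at stage $s$} if $|\rho'|\leq s$ and one of the following holds:
\begin{itemize}[leftmargin=*]
\item $n=2e$, the string $\Phi_e^X[\rho]$ lies in $T$, and $\Phi_e^X[\rho']$
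      is longer than $\Phi_e^X[\rho]$;
\item $n=2e+1$, no $\sigma\preceq\rho$ lies in $W_{e,s}^X$, and
      $\rho'\in W_{e,s}^X$.
\end{itemize}
For a binary string $r$, define the \emph{stem} $g_s^X(n,r)$ by recursion on
$s$. Start with $g_0^X(n,r)=r$. Let $g_{s+1}^X(n,r)$ be the
length-lexicographically least $n$-improvement of $g_s^X(n,r)$ at stage $s$;
if there is none, leave the stem unchanged.

The \emph{root} of an address at stage $s$ is given by
\begin{equation}\label{eq:roots}
  p_s^X(\langle\rangle)=\langle\rangle,\qquad
  p_s^X(a\concat i)=g_s^X\bigl(|a|,\ p_s^X(a)\concat\eta_i\bigr).
\end{equation}
Thus each slot $(a,i)$ works for $R_{|a|}^X$, and it is injured when the
root of $a$ changes. All searches are bounded, so these functions are total
and uniformly computable in $X$, for every real $X$. At all stages,
\begin{equation}\label{eq:nested}
  p_s^X(a)\concat\eta_i\preceq p_s^X(a\concat i),
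  \qquad\text{and hence}\qquad |p_s^X(a)|\geq|a|.
\end{equation}

\subsection{Finite injury and final roots}

\begin{lemma}[Stabilisation]\label{lem:stabilisation}
Let $X\notin\cV$. For every address $a$, the root $p_s^X(a)$ is eventually
equal to a fixed string $p^X(a)$. For every $f\in\Baire$, the real
\[
  G_f^X=\bigcup_n p^X(f\res n)
\]
is $1$-generic relative to $X$, and $X\join G_f^X\notin\cV$.
\end{lemma}

\begin{proof}
Fix $n$ and $r$, and write $\rho_s=g_s^X(n,r)$. We show that $\rho_s$ has a
final value $\rho$, and that every real $G\succ\rho$ satisfies $R_n^X$.

\smallskip
\noindent\emph{Even requirements.}
Let $n=2e$, and suppose that $\rho_s$ changes infinitely often. The strings
$\Phi_e^X[\rho_s]$ then form an $X$-computable chain of unbounded length.
Just before each change the current one lies in $T$. Their union is
therefore an $X$-computable path of $T$, contrary to $X\notin\cV$.

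So there is a final value $\rho$. Since it is never improved, either
$\Phi_e^X[\rho]\notin T$, or no extension of $\rho$ gives a longer output.
In both cases $\Phi_e^{X\join G}$ is not a path of $T$ for any $G\succ\rho$.

\smallskip
\noindent\emph{Odd requirements.}
Let $n=2e+1$. At most one improvement occurs, so there is a final value
$\rho$. If $\rho$ had an extension but no prefix in $W_e^X$, it would be
improved at a sufficiently late stage. Hence every $G\succ\rho$ satisfies
$R_n^X$.

\smallskip
\noindent\emph{Final roots.}
Denote the final stem by $g^X(n,r)$. By \eqref{eq:roots} and induction on
the length of addresses, every root stabilises, and
\[
  p^X(a\concat i)=g^X\bigl(|a|,\ p^X(a)\concat\eta_i\bigr).
\]
By \eqref{eq:nested}, $G_f^X$ is a real. It extends $p^X(f\res(n+1))$, which
is a final stem for $R_n^X$. So it satisfies every requirement.
\end{proof}

\subsection{The class of complete paths}

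\begin{proposition}\label{prop:paths}
For every $\Pi^0_1$ set $\cR\subseteq\Cantor\times\Baire$ there is a
$\Pi^0_2$ class $\cK\subseteq\Cantor$ such that
\begin{equation}\label{eq:paths}
  \cK\setminus\cV=\{X\join G_f^X:(X,f)\in\cR\ \&\ X\notin\cV\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\cR$ be the set of paths of a computable tree $U$ of pairs of strings
of equal length. Put $X\join G$ into $\cK$ if and only if
\begin{equation}\label{eq:K}
  \forall n\ \exists s\geq n\ \exists a\in\N^n\
  \bigl[(X\res n,a)\in U\ \&\ p_s^X(a)\prec G\bigr].
\end{equation}
This is a $\Pi^0_2$ condition.

Suppose that $(X,f)\in\cR$ and $X\notin\cV$. Then $G_f^X$ satisfies
\eqref{eq:K}, with $a=f\res n$ and $s$ large. By
Lemma~\ref{lem:stabilisation}, $X\join G_f^X\notin\cV$.

Conversely, let $X\join G\in\cK\setminus\cV$. Since $\cV$ is an upset,
$X\notin\cV$. For each $n$ choose witnesses $s_n,a_n$ to \eqref{eq:K}. We
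claim that, for each $k$, the sequence $(a_n\res k)_{n\geq k}$ is eventually
constant. This is trivial for $k=0$. Suppose that $a_n\res k=a$ for all
large $n$. Since $s_n\geq n$, we also have $p_{s_n}^X(a)=p^X(a)$ for all
large $n$. For such $n>k$, \eqref{eq:nested} gives
\[
  p^X(a)\concat\eta_{a_n(k)}\preceq p_{s_n}^X(a_n)\prec G.
\]
Distinct exits are incompatible, so this determines $a_n(k)$. The claim
follows.

Let $f$ be the pointwise limit of the $a_n$. The last display shows that
$p^X(f\res k)\prec G$ for every $k$, so $G=G_f^X$. Each pair
$(X\res k,f\res k)$ is a prefix of some $(X\res n,a_n)\in U$. Hence
$(X,f)\in\cR$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:extension}]
Write $\cX=\{X:\exists f\ (X,f)\in\cR\}$ with $\cR$ a $\Pi^0_1$ set. Take
$\cK$ from Proposition~\ref{prop:paths} and put $\cZ=\cV\cup\cK\up$. This
upset is $\Sigma^0_3$ by Lemma~\ref{lem:sigma3}.

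A member of $\cZ\setminus\cV$ computes a member of $\cK\setminus\cV$, and
hence, by \eqref{eq:paths}, a member of $\cX$. If $X\in\cX\setminus\cV$,
choose $f$ with $(X,f)\in\cR$. Then
$X\leT X\join G_f^X\in\cZ\setminus\cV$.
\end{proof}

\section{Components, codes, and standard models}\label{sec:codes}

In this section $L$ is either $\Sw$ or a closed interval of $\Sw$. Thus
every $\Sigma^0_3$ upset lying between two members of $L$ belongs to $L$.
Inclusion, union, and intersection are first-order definable in $(L,\leq)$.

\subsection{Pieces and components}

Let $\cV\subseteq\cW$ be members of $L$. A \emph{piece} of $\cW$ over $\cV$
is an element $\cC\in L$ such that, for some $\cC'\in L$,
\[
  \cC\cup\cC'=\cW,\qquad \cC\cap\cC'=\cV.
\]
By distributivity, the pieces form a Boolean algebra under inclusion, with
least element $\cV$. Its atoms are the \emph{components} of $\cW$ over
$\cV$. We do not assume that this algebra is atomic. If $\cC$ is a component
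and $\cD$ is a piece, then either $\cC\subseteq\cD$ or $\cC\cap\cD=\cV$. In
particular, two distinct components intersect in $\cV$.

Write $X\approx_{\cW}Y$ if $X,Y\in\cW\setminus\cV$ and these two reals
belong to the same pieces of $\cW$ over $\cV$.

\begin{lemma}\label{lem:quasi}
The relation $\approx_{\cW}$ is $\Sigma^1_1$. If $\cC$ is a component and
$X\in\cC\setminus\cV$, then $\{Y:X\approx_{\cW}Y\}=\cC\setminus\cV$.
\end{lemma}

\begin{proof}
For $X,Y$ in the arithmetical class $\cW\setminus\cV$, the relation
$X\approx_{\cW}Y$ is equivalent to
\[
  \forall i\,\forall j\ \bigl[\,\cU_i\cup\cU_j\neq\cW\ \text{ or }\
  \cU_i\cap\cU_j\neq\cV\ \text{ or }\
  (X\in\cU_i\leftrightarrow Y\in\cU_i)\,\bigr].
\]
By \eqref{eq:index} the first two alternatives are $\Sigma^1_1$, and the
third is arithmetical. Since $\Sigma^1_1$ is closed under number
quantifiers, the relation is $\Sigma^1_1$.

Let $X\in\cC\setminus\cV$. If $X\approx_{\cW}Y$, then $Y\in\cC\setminus\cV$,
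because $\cC$ is a piece. Conversely, each piece either includes
$\cC\setminus\cV$ or is disjoint from it. So no piece separates $X$ from
another member of $\cC\setminus\cV$.
\end{proof}

\subsection{Correct codes}

A \emph{code} is a tuple
\[
  (\cV,\cW_0,\cW_1,\cW_2,\cW_+,\cW_\times,\cC_0)
\]
of elements of $L$. Pieces and components are always taken over $\cV$.
Numerical subscripts of $\cW$, and of the maps $F$ below, are read modulo
$3$. We say that $\cC$ \emph{touches} $\cD$ if
$\cC\cap\cD\not\subseteq\cV$. Let $M$ be the set of components of $\cW_0$,
and for $\cZ\in L$ put
\[
  M_{\cZ}=\{\cC\in M:\cC\text{ touches }\cZ\}.
\]

\begin{definition}\label{def:correct}
A code is \emph{correct} if it satisfies the following conditions.
\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=*]
\item Each of $\cW_0,\cW_1,\cW_2,\cW_+,\cW_\times$ includes $\cV$, and
      $\cC_0\in M$.
\item For each $j<3$ and each component $\cC$ of $\cW_j$, there is a
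      component $\cD$ of $\cW_{j+1}$ with
      \[
        \cV\neq\cC\cap\cW_{j+1}\subseteq\cD.
      \]
      Such a $\cD$ is necessarily unique. We call it $F_j(\cC)$ and put
      $\Suc=F_2\circ F_1\circ F_0$.
\item For $*\in\{+,\times\}$, the relation on $\cC,\cD,\cE\in M$ given by
      \[
        \text{some component of $\cW_*$ touches each of }\
        \cC,\ F_0(\cD),\ F_1(F_0(\cE))
      \]
      is the graph $\cC*\cD=\cE$ of a binary operation on $M$. Moreover,
      $(M,\cC_0,\Suc,+,\times)$ is a model of Robinson's arithmetic
      $\mathsf Q$.
\item For every $\cZ\in L$, if $M_{\cZ}$ contains $\cC_0$ and is closed
      under $\Suc$, then $M_{\cZ}=M$.
\end{enumerate}
\end{definition}

Since $\mathsf Q$ has finitely many axioms, correctness is expressed by one
first-order formula, which does not depend on $L$.

\subsection{The coded subsets}

For a code satisfying (C1) and (C2), define $\cC_{n+1}=F_n(\cC_n)$ for
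$n\in\N$. Then $\cC_n$ is a component of $\cW_n$, and
$\cC_{3n}=\Suc^n(\cC_0)$.

\begin{lemma}[The standard part]\label{lem:standardpart}
For every code satisfying \textup{(C1)} and \textup{(C2)}, the relation
$Y\in\cC_n\setminus\cV$ is $\Sigma^1_1$ in the pair of variables $(n,Y)$.
\end{lemma}

\begin{proof}
By (C2), the class $(\cC_n\cap\cW_{n+1})\setminus\cV$ is a nonempty subclass
of $\cC_{n+1}\setminus\cV$. The relation $\approx_{\cW_{n+1}}$ holds only
between members of $\cW_{n+1}\setminus\cV$. So Lemma~\ref{lem:quasi} gives
\[
  Y\in\cC_{n+1}\setminus\cV
  \quad\Longleftrightarrow\quad
  (\exists X\in\cC_n\setminus\cV)\ X\approx_{\cW_{n+1}}Y.
\]
By induction, $Y\in\cC_n\setminus\cV$ if and only if there are reals
$X_0,\ldots,X_n$ such that
\[
  X_0\in\cC_0\setminus\cV,\qquad X_n=Y,\qquad
  X_k\approx_{\cW_{k+1}}X_{k+1}\quad(k<n).
\]
This involves only one arithmetical class and three fixed $\Sigma^1_1$
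relations, so it is a $\Sigma^1_1$ condition on $(n,Y)$.
\end{proof}

\begin{proposition}\label{prop:standard}
For every correct code, the map $n\mapsto\cC_{3n}$ is an isomorphism from
the standard model of arithmetic onto $M$. Under this isomorphism, the sets
$M_{\cZ}$ with $\cZ\in L$ are exactly the $\Sigma^1_1$ subsets of $\N$.
\end{proposition}

\begin{proof}
\noindent\emph{Every $\Sigma^1_1$ set is coded.}
Let $I\subseteq\N$ be $\Sigma^1_1$. By Lemma~\ref{lem:standardpart}, the
class
\[
  \cX=\bigcup_{n\in I}(\cC_{3n}\setminus\cV)
\]
is $\Sigma^1_1$. Apply Theorem~\ref{thm:extension} to $\cV$ and $\cX$. Since
each $\cC_{3n}$ is an upset, the resulting $\cZ$ satisfies
\begin{equation}\label{eq:between}
  \cV\subseteq\cZ\subseteq\cV\cup\bigcup_{n\in I}\cC_{3n}\subseteq\cW_0 .
\end{equation}
In particular, $\cZ\in L$.

If $n\in I$, choose $X\in\cC_{3n}\setminus\cV$. Some $Y\in\cZ\setminus\cV$
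computes $X$ and so lies in $\cC_{3n}$. Thus $\cC_{3n}$ touches $\cZ$.
Conversely, if $\cC\in M$ touches $\cZ$, then by \eqref{eq:between} it
touches some $\cC_{3n}$ with $n\in I$. Both are components of $\cW_0$, so
they are equal. Hence
\begin{equation}\label{eq:coded}
  M_{\cZ}=\{\cC_{3n}:n\in I\}.
\end{equation}

\smallskip
\noindent\emph{Standardness.}
Take $I=\N$ in \eqref{eq:coded}. Then (C4) shows that every element of $M$
is the value of a numeral. A model of $\mathsf Q$ with this property is
isomorphic to $\N$ through its numerals.

\smallskip
\noindent\emph{Every coded set is $\Sigma^1_1$.}
For $\cZ\in L$, we have $\cC_{3n}\in M_{\cZ}$ if and only if some real lies
in both $\cC_{3n}\setminus\cV$ and $\cZ$. By Lemma~\ref{lem:standardpart},
this is a $\Sigma^1_1$ property of $n$.
\end{proof}

\section{Independent cones and a correct code}\label{sec:existence}

It remains to produce a correct code. Fix nonempty $\Sigma^0_3$ upsets
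$\cB\subseteq\cA$ and a hyperarithmetical real $X_0\in\cA\setminus\cB$.
Suppose that $L$ is as in Section~\ref{sec:codes} and contains $\cA$ and
$\cB$. We first find an independent sequence of cones in $\cA$, and then use
it to represent a graph.

\begin{lemma}[Independent cones]\label{lem:cones}
There are reals $Y_n\in\cA$, for $n\in\N$, such that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\cB\cup\{Y_n\}\up$ is $\Sigma^0_3$, uniformly in $n$;
\item $Y_m\join Y_n\notin\cB$ for all $m,n$;
\item $Y_k\leT Y_m\join Y_n$ only if $k\in\{m,n\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply the construction of Section~\ref{sec:construction} twice, both
times with $\cB$ in the role of $\cV$.

\smallskip
\noindent\emph{A singleton outside $\cB$.}
Every hyperarithmetical real is computable from some $h\in\Baire$ such that
$\{h\}$ is $\Pi^0_1$; see \cite[Chapter II]{Sacks}. Write $X_0=\Phi_e^h$ for
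such an $h$, and let $t(k)$ be the exact running time of $\Phi_e^h(k)$. Then
$\cR=\{(X_0,h\join t)\}$ is a $\Pi^0_1$ set. Proposition~\ref{prop:paths}
gives a $\Pi^0_2$ class $\cK$ and a real $Y$ with
\[
  \cK\setminus\cB=\{Y\},\qquad X_0\leT Y.
\]

\smallskip
\noindent\emph{The sequence.}
Let $H=G_f^Y$, where $f$ is the constant zero function. By
Lemma~\ref{lem:stabilisation}, $H$ is $1$-generic relative to $Y$ and
$Y\join H\notin\cB$. Let $H^{[n]}(j)=H(\langle n,j\rangle)$, and put
$Y_n=Y\join H^{[n]}$. Each $Y_n$ computes $X_0$ and so lies in $\cA$. All of
them are computable from $Y\join H$, which gives (ii).

\smallskip
\noindent\emph{Uniform definitions.}
For any real $X$, let $H_s^X(k)$ be bit $k$ of the root $p_s^X(0^{k+1})$.
This is defined by \eqref{eq:nested}, and $\lim_sH_s^Y(k)=H(k)$. The classes
\[
  \cK_n=\bigl\{X\join F:X\in\cK\ \&\
     \forall j\,\forall u\,\exists s\geq u\
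     F(j)=H_s^X(\langle n,j\rangle)\bigr\}
\]
are uniformly $\Pi^0_2$, and $Y_n\in\cK_n$. If
$X\join F\in\cK_n\setminus\cB$, then $X\in\cK\setminus\cB$, so $X=Y$ and
$F=H^{[n]}$. Therefore $\cB\cup\{Y_n\}\up=\cB\cup\cK_n\up$, and (i) follows
from Lemma~\ref{lem:sigma3}.

\smallskip
\noindent\emph{Independence.}
This is the usual argument for the columns of a generic real. Suppose that
$k\notin\{m,n\}$ and that some machine computes $H^{[k]}$ from $Y$,
$H^{[m]}$, and $H^{[n]}$. Consider the strings $\sigma$ such that, for some
$j$ with $\langle k,j\rangle<|\sigma|$, the machine halts on input $j$ using
$Y$ and columns $m,n$ of $\sigma$, with output different from
$\sigma(\langle k,j\rangle)$. This set is c.e.\ in $Y$ and contains no
prefix of $H$.

However, every prefix $\tau$ of $H$ has an extension in the set. Choose $j$
with $\langle k,j\rangle\geq|\tau|$, take a prefix of $H$ which covers both
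this position and the use of the computation on input $j$, and flip the bit
at $\langle k,j\rangle$. This contradicts genericity and proves (iii).
\end{proof}

Let $\Gamma$ be the following computable coloured graph. It has a vertex $n$
of colour $n\bmod 3$ for each $n\in\N$, and a vertex $(*,i,j)$ of colour $*$
for each $*\in\{+,\times\}$ and $i,j\in\N$. Its edges join $n$ to $n+1$, and
join $(*,i,j)$ to each of
\[
  3i,\qquad 3j+1,\qquad 3(i*j)+2.
\]
Adjacent vertices have different colours.

Reindex the reals of Lemma~\ref{lem:cones} computably by the vertices of
$\Gamma$. For vertices $v$ and colours $c$ put
\begin{align}
 \cV&=\cB\cup\{Y_u\join Y_w:u\neq w\text{ and }u,w
              \text{ are not adjacent}\}\up,\label{eq:V}\\
 \cN_v&=\cV\cup\{Y_v\}\up,\qquad
 \cW_c=\bigcup\{\cN_v:v\text{ has colour }c\}.\label{eq:W}
\end{align}

\begin{proposition}\label{prop:existence}
The tuple $(\cV,\cW_0,\cW_1,\cW_2,\cW_+,\cW_\times,\cN_0)$ is a correct code
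in $L$, and for this code $\cC_n=\cN_n$ for every $n\in\N$.
\end{proposition}

\begin{proof}
We have $\{Y_u\join Y_w\}\up=\{Y_u\}\up\cap\{Y_w\}\up$. So, by
Lemma~\ref{lem:cones}(i), the classes in \eqref{eq:V} and \eqref{eq:W} are
uniformly $\Sigma^0_3$ upsets. They lie between $\cB$ and $\cA$, and hence
belong to $L$.

\smallskip
\noindent\emph{Adjacency.}
If $u$ and $v$ are equal or adjacent, parts (ii) and (iii) of
Lemma~\ref{lem:cones} give
\begin{equation}\label{eq:edge}
  Y_u\join Y_v\notin\cV,\qquad\text{and}\qquad
  Y_u\join Y_v\in\cN_w\ \Longleftrightarrow\ w\in\{u,v\}.
\end{equation}
If they are distinct and not adjacent, then $\cN_u\cap\cN_v=\cV$ by
\eqref{eq:V}. Thus the $\cN_v$ are distinct and properly include $\cV$, and
for $u\neq v$ the class $\cN_u$ touches $\cN_v$ exactly when $u$ and $v$ are
adjacent.

\smallskip
\noindent\emph{Components.}
Let $\cD$ be a piece of $\cW_c$, with complement $\cD'$. If
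$X\in\cD\setminus\cV$, then $X$ computes some $Y_v$ with $v$ of colour $c$.
This $Y_v$ cannot lie in $\cD'$, since otherwise $X\in\cD\cap\cD'=\cV$. So
$Y_v\in\cD$. It follows that
\begin{equation}\label{eq:pieces}
  \cD=\cV\cup\bigcup\{\cN_v:v\text{ has colour }c\ \&\ Y_v\in\cD\}.
\end{equation}
Each $\cN_v$ of colour $c$ is itself a piece of $\cW_c$. Its complement is
the union of the other $\cN_u$ of that colour, which is again $\Sigma^0_3$.
Hence the components of $\cW_c$ are exactly the $\cN_v$ of colour $c$. This
gives (C1).

\smallskip
\noindent\emph{The model.}
The only neighbour of the vertex $n$ with colour $(n+1)\bmod 3$ is $n+1$,
and the only neighbour of $n+1$ with colour $n\bmod 3$ is $n$. Therefore
\begin{equation}\label{eq:successor}
  \cN_n\cap\cW_{n+1}=\cN_n\cap\cN_{n+1}=\cN_{n+1}\cap\cW_n\neq\cV.
\end{equation}
So (C2) holds, with $F_n(\cN_n)=\cN_{n+1}$. Some component of $\cW_*$
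touches $\cN_{3i}$, $\cN_{3j+1}$, and $\cN_{3k+2}$ if and only if $k=i*j$.
Hence $n\mapsto\cN_{3n}$ is an isomorphism from the standard model onto $M$,
and (C3) and (C4) follow.
\end{proof}

\section{The theory and the presentations}\label{sec:theory}

We now combine the two preceding sections. The first proposition is the
routine upper bound, and the next two are the matching lower bounds. In all
three, $L$ is one of the lattices in Theorem~\ref{thm:local}.

Section~\ref{sec:existence} applies to each such $L$. For an interval
$[\mathbf a,\mathbf b]$, let $\cA$ and $\cB$ be the solutions of $\mathbf a$
and $\mathbf b$. For $\Sw$, take $\cA=\Cantor$ and $\cB=\CPA\up$. In
particular, $L$ is infinite and contains a correct code.

\begin{proposition}\label{prop:upper}
The set $\KO$ computes a presentation of the lattice $L$. Consequently,
$\Th(L,\leq)$ is many-one reducible to $\Th(\N,+,\times,\KO)$.
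\end{proposition}

\begin{proof}
By \eqref{eq:index}, $\KO$ decides inclusion, equality, and emptiness for
the classes $\cU_i$. It therefore decides whether $\cU_i\in L$, and it finds
the least index of any given member of $L$. Union and intersection are
computable on indices. Listing the least indices in increasing order gives
an $\KO$-computable presentation. This presentation is definable in
$(\N,+,\times,\KO)$, which yields the reduction.
\end{proof}

\begin{proposition}\label{prop:lower}
The theory $\Th(\N,+,\times,\KO)$ is many-one reducible to $\Th(L,\leq)$.
\end{proposition}

\begin{proof}
Fix uniformly computable trees $T_n\subseteq\Seq$ such that $n\notin\KO$ if
and only if $[T_n]\neq\varnothing$. Kleene's basis theorem says that a
computable tree with a path has a path computable from $\KO$. Since
$\N\setminus\KO$ is $\Sigma^1_1$ and computes $\KO$, we obtain
\begin{equation}\label{eq:defineO}
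  n\notin\KO\quad\Longleftrightarrow\quad
  (\exists I\in\Sigma^1_1)\,(\exists e)\
  \bigl[\Phi_e^I\text{ is a path of }T_n\bigr].
\end{equation}
The bracketed statement is a first-order formula about $e$ and $n$ in
$(\N,+,\times,I)$.

Given a sentence $\varphi$ about $(\N,+,\times,\KO)$, first eliminate the
predicate $\KO$ by means of \eqref{eq:defineO}. Then translate the result
into the language of $L$, with a code as parameter. Number variables range
over $M$, and the operations are those of (C3). A quantifier over
$\Sigma^1_1$ sets $I$ becomes a quantifier over elements $\cZ\in L$, and
membership in $I$ becomes touching $\cZ$. Let $\varphi^*$ state that some
correct code satisfies the translated formula.

By Proposition~\ref{prop:standard}, any given correct code satisfies the
translated formula if and only if $\varphi$ is true. By
Proposition~\ref{prop:existence}, a correct code exists. Hence
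\[
  (\N,+,\times,\KO)\models\varphi
  \quad\Longleftrightarrow\quad
  (L,\leq)\models\varphi^*.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:presentation}
Every presentation of the lattice $L$ computes $\KO$.
\end{proposition}

\begin{proof}
We use the code of Proposition~\ref{prop:existence}.

\smallskip
\noindent\emph{An existential description of the next component.}
We claim that $\cN_{n+1}$ is the only piece $\cD$ of $\cW_{n+1}$ such that
\begin{equation}\label{eq:next}
  \cD\cap\cW_n=\cN_n\cap\cW_{n+1}
  \qquad\text{and}\qquad
  \cN_0\not\subseteq\cD.
\end{equation}
It satisfies these conditions by \eqref{eq:successor} and \eqref{eq:edge}.

Let $\cD$ be any such piece. By \eqref{eq:pieces},
$\cD=\cV\cup\bigcup_{m\in J}\cN_m$ for a set $J$ of numbers congruent to
$n+1$ modulo $3$. The second condition in \eqref{eq:next} gives
$0\notin J$. Let $m\geq1$ be congruent to $n+1$. The real
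$Y_{m-1}\join Y_m$ lies in both $\cW_n$ and $\cW_{n+1}$. By \eqref{eq:edge},
it lies in $\cD$ exactly when $m\in J$, and it lies in $\cN_n$ exactly when
$m=n+1$. The first condition in \eqref{eq:next} therefore gives
$J=\{n+1\}$.

\smallskip
\noindent\emph{Decoding $\KO$.}
By Proposition~\ref{prop:standard}, fix $\cZ\in L$ with
$M_{\cZ}=\{\cN_{3n}:n\notin\KO\}$. In a given presentation, fix the finitely
many numbers which represent $\cZ$ and the entries of the code. Once $\cN_n$
has been located, search for $\cD$ and $\cD'$ which satisfy
$\cD\cup\cD'=\cW_{n+1}$, $\cD\cap\cD'=\cV$, and \eqref{eq:next}. These
conditions are quantifier-free, and by the claim the search ends with
$\cD=\cN_{n+1}$. So the presentation computes the sequence
$(\cN_n)_{n\in\N}$. Finally, $n\in\KO$ if and only if
$\cN_{3n}\cap\cZ\subseteq\cV$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:local} and~\ref{thm:main}]
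Propositions~\ref{prop:upper} and~\ref{prop:lower} give many-one reductions
in both directions between $\Th(L,\leq)$ and $\Th(\N,+,\times,\KO)$. Padding
sentences makes both reductions one-one. By the relativised form of the
usual analysis of true arithmetic, the latter theory is one-one equivalent
to $\KO^{(\omega)}$. Myhill's isomorphism theorem now gives (i).
Propositions~\ref{prop:upper} and~\ref{prop:presentation} give (ii). This
proves Theorem~\ref{thm:local}.

By Lemma~\ref{lem:embedding}, $\Ew$ is the interval $[\mathbf 0,\mathbf 1]$
of $\Sw$. A computable real solves $\mathbf 0$ but not $\mathbf 1$, so
Theorem~\ref{thm:main} is a special case.
\end{proof}

\section{Concluding remarks and further questions}

The theory and the presentations of $\Ew$ are thus as complicated as its
definition allows, and this is already so below each nonzero degree.

The hyperarithmetical witness in Theorem~\ref{thm:local} was used only to
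build a correct code; Proposition~\ref{prop:standard} holds in every
interval. Some nontrivial intervals have no such witness. To see this, apply
Theorem~\ref{thm:extension} with $\cV=\CPA\up$ and with $\cX$ the
$\Sigma^1_1$ class of non-hyperarithmetical reals. Uncountably many reals
lie outside $\cV$, so $\cZ\setminus\cV$ is nonempty, and it has no
hyperarithmetical member. We do not know whether every nontrivial interval
of $\Ew$ has a theory recursively isomorphic to $\KO^{(\omega)}$.

A second question concerns definability. We have shown that $\Ew$ and
$(\N,+,\times,\KO)$ interpret each other, with parameters. Are they
biinterpretable with parameters? This would require a definition in $\Ew$ of
the map sending an index, taken in a coded model, to the degree of the
$\Pi^0_1$ class with that index. A positive answer would imply that $\Ew$
has only countably many automorphisms.

\end{document}
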